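\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Kos}{Kos}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
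\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Lambe--Priddy problem]{The Lambe--Priddy problem for unitriangular groups and free nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Lambe and Priddy identifies the cohomology of a finitely generated, torsion-free nilpotent group with that of its Lie ring, once certain primes have been inverted. We determine exactly which primes must be inverted for the group $U_n(\Z)$ of unitriangular matrices: the cohomology groups agree at $p$ if and only if $n\le p+2$. In particular, they agree over $\Z$ if and only if $n\le 4$. For matrices over the integers of a number field unramified at $p$, the threshold is $p+2$ if $p$ splits completely and $p+1$ otherwise. We also show that the integral comparison theorem of Kuz'min and Semenov for free nilpotent groups of class $2$ fails in every class $c\ge 6$ and rank $r\ge 3$, and that it fails at any given prime once the class is large.
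\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sect:intro}

\subsection{Overview}
Let $G$ be a $\TT$-group, that is, a finitely generated, torsion-free nilpotent group. By a theorem of Nomizu \cite{No}, the real cohomology of $G$ can be computed from a nilpotent Lie algebra. In 1982, Lambe and Priddy \cite{LP} attached to $G$ a Lie algebra $L(G)$ over the ring generated by the coefficients of the group law, and proved that $G$ and $L(G)$ have the same cohomology after finitely many primes are inverted. Their result leaves open which of these primes really have to be inverted.

Porter and Suciu return to this problem in \cite[\S\S1.8 and 13]{PS}, as an application of their integral $1$-minimal models, and ask when the two cohomologies agree over $\Z$. The evidence they give is positive. It consists of the Heisenberg groups, a family of groups of $4\times 4$ unitriangular matrices, and the free nilpotent groups of class $2$, which were treated by Kuz'min and Semenov \cite{KS}.

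In this paper we solve the problem for the integral unitriangular groups of every size, at every prime. We also show that the comparison fails for free nilpotent groups. Throughout, we compare cohomology groups in each degree, without regard to products, and we write $b_q(-;k)=\dim_k H^q(-;k)$ for a field $k$.

\subsection{Unitriangular groups}
Let $U_n(\Z)$ be the group of upper triangular integer matrices of size $n$ with ones on the diagonal. In terms of matrix entries, the group law has integer coefficients, and the associated Lie ring is the ring $\fu_n(\Z)$ of strictly upper triangular matrices. Its rational cohomology is given by Kostant's theorem \cite{Kos}. Dwyer \cite{Dw} computed the homology of $U_n(\Z)$ at the primes $p\ge n-1$, where neither the group nor the Lie ring has any torsion. Results of this kind for other root systems and for $p$-adic rings of integers, again at large primes, may be found in \cite{PT, Ron}.

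At each of the remaining primes, $p\le n-2$, the homology of $\fu_n(\Z)$ does have torsion; see \cite{LV}, where this fact is credited to Kunkel and the groups are tabulated for $n\le 8$. Our main result settles the comparison at all these primes.

\begin{theorem}
\label{thm:intro-Z}
Let $p$ be a prime.
\begin{enumerate}
\item If $n\le p+2$, then $H^q(U_n(\Z);\Zp)\cong H^q(\fu_n(\Z);\Zp)$ for all $q$.
\item If $n\ge p+3$, then $b_q(U_n(\Z);\F_p)<b_q(\fu_n(\Z);\F_p)$ for $q=2p-1$ and $q=2p$.
\end{enumerate}
In particular, $H^*(U_n(\Z);\Z)\cong H^*(\fu_n(\Z);\Z)$ if and only if $n\le 4$.
\end{theorem}

Thus the integral isomorphism for $U_4(\Z)$ stated in \cite[Example 13.3]{PS} is the last one in this series. Theorem \ref{thm:intro-Z} is the case $\OO=\Z$ of the next result, which we prove in Section \ref{subsec:main-proof}. In it, $\fu_n(\OO)$ is regarded as a Lie algebra over $\Z$.

\begin{theorem}
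\label{thm:intro-O}
Let $\OO$ be the ring of integers of a number field in which $p$ is unramified. Set $n_0=p+2$ if $p$ splits completely in $\OO$, and $n_0=p+1$ otherwise.
\begin{enumerate}
\item If $n\le n_0$, then $H^q(U_n(\OO);\Zp)\cong H^q(\fu_n(\OO);\Zp)$ for all $q$.
\item If $n>n_0$, then $b_q(U_n(\OO);\F_p)<b_q(\fu_n(\OO);\F_p)$ for $q=2p-1$ and $q=2p$.
\end{enumerate}
\end{theorem}

For instance, take $n=p+2$ and two quadratic fields, with $p$ split in one and inert in the other. The two Lie rings become isomorphic over $\overline{\F}_p$, yet the two groups have different mod $p$ Betti numbers.

\subsection{Free nilpotent groups}
Let $F_{r,c}$ be the free nilpotent group of rank $r$ and class $c$. The graded Lie ring of its lower central series is the free nilpotent Lie ring $L_{r,c}$. Kuz'min and Semenov \cite{KS} proved that $F_{r,2}$ and $L_{r,2}$ have isomorphic integral homology for all $r$. In higher class, Romanovski\u{\i} \cite{Rom} has computed some homology groups of $L_{r,c}$ by machine. We prove the following in Section \ref{sect:free}.

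\begin{theorem}
\label{thm:intro-free}
Let $p$ be a prime. If $r\ge 3$ and $c\ge 2p^2-2$, then $b_q(F_{r,c};\F_p)<b_q(L_{r,c};\F_p)$ for some $q$. In particular, $H^*(F_{r,c};\Z)\not\cong H^*(L_{r,c};\Z)$ whenever $r\ge 3$ and $c\ge 6$.
\end{theorem}

Our argument does not cover rank $2$, or the classes $3$, $4$, and $5$.

\subsection{An obstruction from inner automorphisms}
The negative statements above have a common source. Suppose $G=N\rtimes \Z$, with corresponding Lie ring $\fg=\fn\rtimes\Z$. A class in $H^*(\fn)$ extends to $\fg$ as soon as it is killed by a derivation $e$. To survive in the cohomology of the group, it must be the leading term of a class fixed by an automorphism $g=1+e+\cdots$. In characteristic $p$ the second condition is stronger, since $g$ involves operators such as $e^p/p!$ that are not multiples of $e$. Section \ref{sect:weights} makes this precise, using a filtration on the Porter--Suciu model.

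For $U_n(\Z)$, the class that fails the test is represented by $x\,(dx)^{p-1}$, where $x$ is dual to the upper right matrix entry. In Section \ref{sect:lie} we compute enough Lie algebra cohomology to prove this for $n=p+3$, and to rule out every discrepancy for $n=p+2$. Both conclusions are drawn in Section \ref{sect:unitri}.

\section{Weight filtrations and polynomial cochains}
\label{sect:weights}

In this section we set up a spectral sequence from Lie ring cohomology to group cohomology, and give a criterion for it to have a non-zero differential. Spectral sequences of this kind are well known; see \cite{Gr, Dw, CP}. We include a construction because we need naturality at the level of cochains.

\subsection{The weight spectral sequence}
For a Lie ring $\fg$ that is free of finite rank over $\Z$ and a commutative ring $R$, we denote the Chevalley--Eilenberg complex by $C^*(\fg;R)=\Lambda^*(\fg^\vee)\otimes R$. If $\fg$ is graded, we give a dual basis vector the same grading as the corresponding basis vector.

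\begin{definition}
A {\em weight filtration}\/ on a $\TT$-group $G$ is a finite chain of subgroups $G=G_1\supseteq G_2\supseteq\cdots\supseteq 1$ such that $[G_i,G_j]\subseteq G_{i+j}$ and every $G_i/G_{i+1}$ is torsion-free. We write $\gr G=\bigoplus_i G_i/G_{i+1}$ for the associated graded Lie ring.
\end{definition}

Fix such a filtration, and set $\fg=\gr G$. Lift a homogeneous basis of $\fg$, in order of increasing weight, to elements $u_1,\dots,u_h\in G$ of weights $w_1,\dots,w_h$. Every element of $G$ is uniquely of the form $u_1^{x_1}\cdots u_h^{x_h}$. Let $P$ be the group of functions on $G$ with basis
\[
\zeta_\alpha=\binom{x_1}{\alpha_1}\cdots\binom{x_h}{\alpha_h},\qquad 0\ne\alpha\in\Z_{\ge0}^h .
\]
By \cite[Lemma 8.11 and Theorem 13.1]{PS}, the tensor algebra $\T(G)=\bigoplus_q P^{\otimes q}$ is a subcomplex of the normalized cochain complex $C^*(BG;\Z)$, and its inclusion is a quasi-isomorphism. Since $G$ has finitely generated homology, $\T(G)\otimes R$ computes $H^*(G;R)$ for every $R$. Give $\zeta_\alpha$ the weight $\sum\alpha_iw_i$, add weights in tensor products, and filter $\T(G)$ by the spans of the basis elements of weight at most $w$.

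\begin{lemma}
\label{lem:gr}
This is a filtration by subcomplexes, and there is a quasi-isomorphism $\gr\T(G)\to C^*(\fg;\Z)$. Both are natural for filtration-preserving homomorphisms.
\end{lemma}

\begin{proof}
Let $I_w\subseteq\Z G$ be the span of the products $(g_1-1)\cdots(g_l-1)$ with $g_i\in G_{v_i}$ and $\sum v_i\ge w$. The assignment $g\mapsto g-1$ induces a surjection of graded rings from the enveloping algebra $U(\fg)$ to $\gr\Z G$. Hence $\Z G/I_{w+1}$ is spanned by the monomials $(u_1-1)^{\alpha_1}\cdots(u_h-1)^{\alpha_h}$ of weight at most $w$. The functions $\zeta_\alpha$, together with the constant function $1$, are dual to these monomials.

By the Baker--Campbell--Hausdorff formula, the $i$-th coordinate of a product is a polynomial of weighted degree at most $w_i$ in the coordinates of the factors. Thus, for $g\in G_v$, the operator $f\mapsto f(\,\cdot\,g)-f$ lowers weighted degree by at least $v$. It follows that a function $\zeta_\alpha$ of weight at most $w$ vanishes on $I_{w+1}$. Consequently, the spanning monomials form a basis, the map $U(\fg)\to\gr\Z G$ is an isomorphism, and the part of $P$ of weight at most $w$ equals $\Hom(I_1/I_{w+1},\Z)$. This description is natural.

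The differential of $\T(G)$ is dual to the multiplication of $I_1$. It therefore preserves the filtration, and $\gr\T(G)$ is the graded dual of the normalized bar complex of $U(\fg)$. The required quasi-isomorphism is dual to the antisymmetrization map \cite[Ch.~XIII, \S7]{CE}.
\end{proof}

The filtration is increasing, exhaustive, and bounded below. We obtain a natural, convergent {\em weight spectral sequence},
\begin{equation}
\label{eq:ss}
E_1=H^*(\fg;R)\ \Longrightarrow\ H^*(G;R),
\end{equation}
whose differentials raise the degree by one and strictly lower the weight. Over a field $k$ we have $b_q(G;k)\le b_q(\fg;k)$, with equality for all $q$ precisely when \eqref{eq:ss} collapses. If $G'$ is a retract of $G$ by filtration-preserving maps, then its spectral sequence is a direct summand of that of $G$, and so
\begin{equation}
\label{eq:retract}
b_q(\gr G;k)-b_q(G;k)\ \ge\ b_q(\gr G';k)-b_q(G';k).
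\end{equation}

\begin{lemma}
\label{lem:integral}
Suppose that \eqref{eq:ss} collapses over $\Q$ and over $\F_p$, and that $p$ annihilates the torsion of $H^*(\fg;\Zp)$. Then $H^q(G;\Zp)\cong H^q(\fg;\Zp)$ for all $q$.
\end{lemma}

\begin{proof}
By the universal coefficient theorem, the two modules have the same rank, and their torsion subgroups have the same number $t$ of cyclic summands. Over $\Zp$, every differential in \eqref{eq:ss} has torsion image, so the order of the torsion subgroup cannot increase from one page to the next. Nor can it increase on passing from $E_\infty$ to the abutment. Hence the torsion of $H^q(G;\Zp)$ has order at most $p^t$, and must be $(\Z/p)^t$.
\end{proof}

\subsection{Split extensions}
\label{subsec:split}
Let $G=N\rtimes A$, where $A$ is free abelian with basis $a_1,\dots,a_m$, and $N$ is a $\TT$-group with an $A$-invariant weight filtration. Assume that the Lie ring $\fn=\gr N$ has a second grading, called the {\em level}, and that $a_i$ acts on $\fn$ by an automorphism
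\begin{equation}
\label{eq:level}
g_i=1+e_i+(\text{terms that raise the level by at least $2$}),
\end{equation}
where $e_i$ raises the level by exactly $1$. Comparing homogeneous components shows that the $e_i$ are commuting derivations. Let $\fg=\fn\rtimes A$ be the Lie ring they define.

We use the same symbols for the induced operators on chains and for their transposes on cochains. On cochains the levels are lowered, and the {\em leading term}\/ of a cochain or cohomology class means its non-zero component of highest level.

\begin{proposition}
\label{prop:obstruction}
Let $k$ be a field. Suppose the image of the restriction map $H^q(\fg;k)\to H^q(\fn;k)$ contains a non-zero class $\bar\omega$, homogeneous for the level, which is not the leading term of any $A$-invariant class in $H^q(\fn;k)$. Then $b_j(G;k)<b_j(\fg;k)$ for $j=q$ and $j=q+1$.
\end{proposition}

\begin{proof}
For a complex $C$ with commuting chain maps $\phi_1,\dots,\phi_m$, let $\Kos(\phi;C)$ be the Koszul complex $\Lambda(\xi_1,\dots,\xi_m)\otimes C$, with differential $d+\sum\xi_i\phi_i$. Since $BG$ is the homotopy orbit space of the action of $A$ on $BN$, the complex $\Kos(g-1;\T(N)\otimes k)$ computes $H^*(G;k)$. Filter it by the weight on $\T(N)$. By Lemma \ref{lem:gr}, the associated graded complex is quasi-isomorphic to
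\[
D=\Kos(g-1;C^*(\fn;k)).
\]
Therefore $b_j(G;k)\le\dim H^j(D)$ for all $j$.

Now give each $\xi_i$ level $1$, and filter $D$ by level. By \eqref{eq:level}, the associated graded complex is $\Kos(e;C^*(\fn;k))$, which is $C^*(\fg;k)$ up to the signs of the $\xi_i$. This gives a spectral sequence from $H^*(\fg;k)$ to $H^*(D)$. Choose a homogeneous class $\omega\in H^q(\fg;k)$ restricting to $\bar\omega$. If $\omega$ were a permanent cycle, it would be represented by the leading term of a cocycle in $D$. Setting $\xi_i=0$ in that cocycle would produce an $A$-invariant class in $H^q(\fn;k)$ with leading term $\bar\omega$, contrary to assumption. Thus $\omega$ supports a non-zero differential, and $\dim H^j(D)<b_j(\fg;k)$ for $j=q,q+1$.
\end{proof}

When $A=\Z$, the hypothesis can be checked by counting. Let $W$ be a finite-dimensional graded vector space with an automorphism $g=1+e+\cdots$ as in \eqref{eq:level}. Define its {\em defect}\/ by
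\[
\delta(W)=\dim\ker e-\dim\ker(g-1).
\]
The defect is additive over direct sums, and may be computed on the dual of $W$. There, the leading terms of the fixed vectors span a subspace of $\ker e$ of dimension $\dim\ker(g-1)$. Hence $\delta(W)\ge0$.

\begin{corollary}
\label{cor:defect}
If $A=\Z$ and $\delta(H_*(\fn;k))>0$, then $b_q(G;k)<b_q(\fg;k)$ for some $q$.
\end{corollary}

\begin{proof}
In this case the image of $H^*(\fg;k)\to H^*(\fn;k)$ is $\ker e$. By assumption, some non-zero homogeneous element of $\ker e$ is not the leading term of a fixed class. Apply Proposition \ref{prop:obstruction}.
\end{proof}

\section{The Lie ring of strictly upper triangular matrices}
\label{sect:lie}

In this section we study the cohomology of $\fu_n=\fu_n(\Z)$, mainly for $n=p+2$. We use the decomposition that underlies the computations of Lampret and Vavpeti\v{c} \cite{LV}.

\subsection{Scores}
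Let $E_{ij}$ denote the matrix units, and let $x_{ij}$ ($i<j$) be the dual basis of $\fu_n^\vee$, so that
\[
dx_{ij}=-\sum_{i<l<j}x_{il}x_{lj}.
\]
Give $x_{ij}$ the {\em multidegree}\/ $\eps_i-\eps_j\in\Z^n$ and the weight $j-i$. The {\em score}\/ of a monomial of multidegree $\lambda$ is
\[
s=\lambda+(0,1,\dots,n-1).
\]
The monomials of score $s$ span a direct summand $C(s)$ of $C^*(\fu_n;\Z)$, of weight $\sum_i i(i-1-s_i)$. We write $H^*(s;R)$ for the cohomology of $C(s)\otimes R$, and $\inv(s)$ for the number of pairs $i<j$ with $s_i>s_j$.

A monomial may be viewed as a tournament in which, for $i<j$, player $i$ beats player $j$ exactly when $x_{ij}$ is a factor. Then $s_i$ is the number of games won by player $i$. Thus, if $C(s)\ne0$, the entries of $s$ lie between $0$ and $n-1$, they add up to $\binom n2$, and at most one of them is $0$. If $s$ is a permutation of $(0,\dots,n-1)$, there is just one such tournament, and $C(s)$ is a copy of $\Z$ in degree $\inv(s)$. Finally, Poincar\'e duality over a field $k$ gives
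\begin{equation}
\label{eq:duality}
H^q(s;k)\cong H^{\binom n2-q}(\bar s;k)^\vee,\qquad\text{where }\bar s_i=n-1-s_i .
\end{equation}

\subsection{Central characters}
The following lemma is the Casselman--Osborne argument \cite{CO}, carried out over an arbitrary ring.

\begin{lemma}
\label{lem:CO}
For any commutative ring $R$, the module $H^*(s;R)$ is annihilated by all coefficients of the polynomial
\begin{equation}
\label{eq:capelli}
\prod_{i=1}^n(z-s_i)-\prod_{i=1}^{n}(z-i+1).
\end{equation}
In particular, if $k$ is a field and $H^*(s;k)\ne0$, then $\{s_1,\dots,s_n\}$ and $\{0,\dots,n-1\}$ are equal as multisets of elements of $k$.
\end{lemma}

\begin{proof}
Let $\fb\subset\mathfrak{gl}_n(R)$ be the upper triangular subalgebra, and $\ft$ the diagonal one. Let $\lambda$ be the multidegree corresponding to $s$, and let $V=U(\mathfrak{gl}_n(R))\otimes_{U(\fb)}R_{-\lambda}$ be the Verma module of highest weight $-\lambda$. By the Poincar\'e--Birkhoff--Witt theorem and Shapiro's lemma,
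\[
\Ext^*_{U(\mathfrak{gl}_n(R))}(V,R)\cong H^*(\fb;R_\lambda).
\]
The standard complex computing the right side splits according to scores. Since $\ft$ acts trivially on $C(s)\otimes R_\lambda$, the summand of score $s$ is the tensor product of $C(s)\otimes R$ with $\Lambda^*\ft^\vee$, the latter having zero differential. Thus $H^*(s;R)$ is a direct summand of the left side.

The Capelli determinant is a polynomial in $z$ with coefficients in the center of $U(\mathfrak{gl}_n(\Z))$, which acts on a module generated by a highest weight vector of weight $\mu$ as $\prod_i(z+\mu_i-i+1)$; see \cite[\S7.1]{Mo}. It acts on $V$ and on $R$ as the two products in \eqref{eq:capelli}. A central element induces the same map on $\Ext$ through either variable, and the claim follows.
\end{proof}

For $n=p+2$, we call a score {\em exceptional}\/ if it is a rearrangement of the sequence obtained from $(1,2,\dots,p)$ by adjoining one more $1$ and one more $p$.

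\begin{lemma}
\label{lem:scores}
The following hold.
\begin{enumerate}
\item If $k$ is a field of characteristic $0$ or of characteristic $p\ge n-1$, then $H^*(s;k)=0$ unless $s$ is a permutation. Hence $\dim H^*(\fu_n;k)=n!$.
\item If $n=p+2$, then $H^*(s;\F_p)=0$ unless $s$ is a permutation or is exceptional. Moreover, $p$ annihilates the torsion of $H^*(\fu_{p+2};\Zp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the cohomology of $s$ is non-zero, and apply Lemma \ref{lem:CO}. Part (1) is immediate unless $n=p+1$. In that case two entries lie in $\{0,p\}$ and the others are $1,\dots,p-1$. The sum of the entries forces the first two to be $0$ and $p$.

If $n=p+2$, then two entries lie in $\{0,p\}$, two lie in $\{1,p+1\}$, and the others are $2,\dots,p-1$. The sum forces exactly two of the first four to take the larger value. Since $0$ cannot occur twice, $s$ is a permutation or is exceptional. For an exceptional score, the polynomial \eqref{eq:capelli} equals $p\prod_{j=1}^p(z-j)$, which proves the last assertion.
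\end{proof}

\subsection{Exchanging adjacent entries}
The next lemma is a rank-one reduction, in the spirit of Demazure's proof of Bott's theorem \cite{De}. For repeated entries $1$ or $p$, part (1) also appears in \cite[\S3]{LV}.

\begin{lemma}
\label{lem:swap}
Let $n=p+2$, let $t=s_i-s_{i+1}$, and let $s'$ be obtained from $s$ by exchanging $s_i$ and $s_{i+1}$.
\begin{enumerate}
\item If $t=0$, then $H^*(s;\F_p)=0$.
\item If $1\le t\le p-2$, then $H^{q+1}(s;\F_p)\cong H^q(s';\F_p)$ for all $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fn\subset\fu_n$ be the ideal spanned by the matrix units other than $E_{i,i+1}$. The copy of $\mathfrak{sl}_2(\Z)$ generated by $e=E_{i,i+1}$ and $f=E_{i+1,i}$ normalizes $\fn$, and so acts on $C^*(\fn;\Z)$ by chain maps. As a module, $\fn$ is the sum of a trivial module and $n-2=p$ copies of the standard one. Hence all highest weights in $C^*(\fn;\Q)$ are at most $p$.

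Let $\lambda$ be the multidegree corresponding to $s$. Let $B_j\subset C^*(\fn;\Z)$ be spanned by the monomials whose multidegree $\nu$ agrees with $\lambda$ outside the positions $i,i+1$ and satisfies $\nu_i-\nu_{i+1}=j$. The sum of the $B_j$ is an $\mathfrak{sl}_2$-submodule, and $e$ maps $B_j$ to $B_{j-2}$. For $j\ge0$, the groups $B_j$ and $B_{-j}$ have the same rank, and the eigenvalues of $f^je^j$ on $B_j\otimes\Q$ are among the integers
\[
\left(\frac{((w+j)/2)!}{((w-j)/2)!}\right)^2,\qquad j\le w\le p,\quad w\equiv j\bmod 2 .
\]
These are prime to $p$ if $j\le p-1$. From now on we reduce mod $p$. We have shown that $e^j\colon B_j\to B_{-j}$ is an isomorphism of complexes for $0\le j\le p-1$.

The complex $C(s)=B_{t+1}\oplus x_{i,i+1}B_{t-1}$ is the mapping fiber of $e\colon B_{t+1}\to B_{t-1}$. For $t=0$ this map is an isomorphism, which proves (1). For $1\le t\le p-2$, consider the maps
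\[
B_{t+1}\xrightarrow{\ e\ }B_{t-1}\xrightarrow{\ e^{t-1}\ }B_{1-t}\xrightarrow{\ e\ }B_{-1-t}.
\]
The middle map and the composite are isomorphisms. Thus the first map is injective, the last is surjective, and the cokernel of the first is isomorphic to the kernel of the last. Since $C(s')$ is the mapping fiber of the last map, (2) follows.
\end{proof}

\subsection{The exceptional scores}
Set
\begin{equation}
\label{eq:omega}
\omega_n=x_{1n}\,(dx_{1n})^{p-1}\in C^{2p-1}(\fu_n;\F_p).
\end{equation}
Expressions of this form are familiar from the Cartier isomorphism. Classes beyond those of Kostant's theorem, in particular for $n=p+2$, were studied in \cite{UGA}.

\begin{lemma}
\label{lem:omega}
Every monomial of multidegree $p(\eps_1-\eps_n)$ has degree at least $2p-1$. The cochain $\omega_n$ is a cocycle of this multidegree, and its class is non-zero for $n\ge p+1$.
\end{lemma}

\begin{proof}
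Such a monomial has $p$ factors from the first row and $p$ factors from the last column, and only $x_{1n}$ can be counted twice. Next, $-dx_{1n}$ is the sum of the $n-2$ commuting elements $x_{1l}x_{ln}$, each of square zero. Hence $d\omega_n=(dx_{1n})^p=0$ mod $p$. If $n-2\ge p-1$, then $\omega_n$ is $\pm(p-1)!$ times a non-empty sum of distinct monomials. It lies in the lowest possible degree, so it is not a coboundary.
\end{proof}

The {\em pattern}\/ of an exceptional score is the subsequence formed by its four entries equal to $1$ or $p$.

\begin{lemma}
\label{lem:pattern}
Let $n=p+2$, and let $s$ be exceptional, with $H^q(s;\F_p)\ne0$. Then either $s$ has pattern $(p,1,p,1)$ and $q\ge\inv(s)$, or $s$ has pattern $(1,p,1,p)$ and $q\le\inv(s)+2$.
\end{lemma}

\begin{proof}
Each of the entries $2,\dots,p-1$ differs from every other entry by at least $1$ and at most $p-2$. By Lemma \ref{lem:swap}(2), these entries can be moved freely, and the dimension of $H^{\inv(s)+j}(s;\F_p)$ depends only on $j$ and the pattern. Any pattern other than the two listed is realized by a score with two equal adjacent entries, and is excluded by Lemma \ref{lem:swap}(1).

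The pattern $(p,1,p,1)$ is realized by the score of multidegree $p(\eps_1-\eps_{p+2})$, namely
\begin{equation}
\label{eq:s0}
s^\circ=(p,1,2,\dots,p,1).
\end{equation}
Since $\inv(s^\circ)=2p-1$, the first bound follows from Lemma \ref{lem:omega}. If $s$ has pattern $(1,p,1,p)$, then $\bar s$ is exceptional with pattern $(p,1,p,1)$, and $\inv(s)+\inv(\bar s)=\binom n2-2$. The second bound now follows from \eqref{eq:duality}.
\end{proof}

\section{The cohomology of unitriangular groups}
\label{sect:unitri}

In this section we prove Theorem \ref{thm:intro-O}. We filter $U_n(\OO)$ by the subgroups of matrices whose $(i,j)$ entries vanish for $0<j-i<w$. This is a weight filtration, with graded Lie ring $\fu_n(\OO)$.

Given integers $a=(a_1,\dots,a_{n-1})$, multiplication of the $(i,j)$ entry by $a_i\cdots a_{j-1}$ is a filtration-preserving endomorphism of $U_n(\OO)$, which we call a {\em dilation}. The dilation with all $a_i=2$ acts on the part of $E_1$ of weight $w$ as $2^w$. Hence the weight spectral sequence collapses over $\Q$.

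\subsection{Collapse at the threshold}

\begin{proposition}
\label{prop:collapse}
The weight spectral sequence of $G=U_{p+2}(\Z)$ collapses over $\F_p$.
\end{proposition}

\begin{proof}
Set $n=p+2$, and suppose first that $p$ is odd. The dilations with all $a_i$ prime to $p$ act on $C(s)$ through the character $\prod_i a_i^{\lambda_1+\cdots+\lambda_i}$, where $\lambda$ is the multidegree. Two scores give the same character mod $p$ if and only if they are congruent modulo $p-1$ in every entry. Hence the spectral sequence over $\F_p$ is a direct sum of spectral sequences indexed by these congruence classes. A permutation has two entries congruent to $1$ modulo $p-1$, while an exceptional score has four. By Lemma \ref{lem:scores}, it remains to treat these two kinds of scores separately.

The rational cohomology of $G$ is the sum of the $n!$ characters attached to the permutations. The lattice $H^*(G;\Z)/\text{torsion}$ therefore has a filtration whose quotients are of rank one and afford these characters. Its reduction mod $p$ is a subquotient of $H^*(G;\F_p)$. Thus the permutation part of $E_\infty$ has dimension at least $n!$, which is its dimension at $E_1$. So this part collapses.

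Two congruent exceptional scores have the entries $2,\dots,p-1$ in the same positions. By Lemma \ref{lem:pattern}, the corresponding summand of $E_1$ is $H^*(s;\F_p)\oplus H^*(s';\F_p)$, where $s$ has pattern $(p,1,p,1)$ and $s'$ has pattern $(1,p,1,p)$. One passes from $s$ to $s'$ by twice exchanging an entry $p$ with an entry $1$ to its right. Each exchange lowers both the weight and the number of inversions. In particular, a non-zero differential would have to go from $H^q(s;\F_p)$ to $H^{q+1}(s';\F_p)$ for some $q$. Lemma \ref{lem:pattern} would then give
\[
q+1\le\inv(s')+2\le\inv(s)\le q,
\]
which is impossible.

Now let $p=2$, so that $n=4$. The permutations with $0,1,\dots,6$ inversions have weights in
\[
\{0\},\quad\{1\},\quad\{2,3\},\quad\{4,5,6\},\quad\{7,8\},\quad\{9\},\quad\{10\},
\]
respectively. The complex $C(2,1,2,1)$ has weight $6$ and lies in degrees $3$ and $4$, with basis
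\[
x_{14}x_{12}x_{24},\quad x_{14}x_{13}x_{34},\quad x_{12}x_{24}x_{13}x_{34},\quad x_{14}x_{12}x_{23}x_{34}.
\]
Dually, $C(1,2,1,2)$ has weight $4$ and lies in degrees $2$ and $3$. No other score contributes. Hence every weight in degree $q+1$ is at least as large as every weight in degree $q$, and all differentials vanish.
\end{proof}

\subsection{A class that does not survive}

\begin{proposition}
\label{prop:failure}
Let $p$ be unramified in $\OO$. Suppose that either $n=p+3$, or $n=p+2$ and $p$ does not split completely. Then $b_q(U_n(\OO);\F_p)<b_q(\fu_n(\OO);\F_p)$ for $q=2p-1$ and $q=2p$.
\end{proposition}

\begin{proof}
Write $U_n(\OO)=N\rtimes A$, where $N$ consists of the matrices with zero $(n-1,n)$ entry and $A=\{1+aE_{n-1,n}\mid a\in\OO\}$. Filter $N$ by giving the $(i,j)$ entry the weight $\min(j,n-1)-i$, so that the last two columns have equal weights. This is an $A$-invariant weight filtration, and $\gr N=\fn\otimes\OO$, where $\fn\subset\fu_n$ is spanned by the matrix units other than $E_{n-1,n}$. Give the last column level $1$, and all other columns level $0$. The element $1+aE_{n-1,n}$ acts on $\gr N$ as $1+\ad(aE_{n-1,n})$. We are thus in the situation of Section \ref{subsec:split}, with $\fg=\fu_n(\OO)$.

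We work over $k=\overline{\F}_p$. Since $p$ is unramified, $\OO\otimes k$ is a product of copies of $k$, indexed by the ring maps $\sigma\colon\OO\to k$. Fix one such map. If $n=p+2$, choose it so that $\sigma(\OO)$ has at least $p^2$ elements. The map $\sigma$ identifies $C^*(\fu_n;k)$ with a subcomplex of $C^*(\fg;k)$, and $C^*(\fn;k)$ with an $A$-equivariant direct summand of $C^*(\fn\otimes\OO;k)$. On this summand, $a$ acts by the substitution $x_{jn}\mapsto x_{jn}+tx_{j,n-1}$, where $t=-\sigma(a)$. In other words, it acts as $\sum_l t^le^{(l)}$, where $e$ is the derivation sending $x_{jn}$ to $x_{j,n-1}$ and the other generators to zero, and $e^{(l)}$ is the reduction of the integral operator $e^l/l!$.

For $0\le l\le p$, let $K_l\subset C^*(\fn;k)$ be the summand of multidegree
\[
p\eps_1-(p-l)\eps_{n-1}-l\eps_n .
\]
It has level $l$, and $\bigoplus_lK_l$ is an $A$-equivariant direct summand. Note that $K_0$ is the summand of $C^*(\fu_{n-1};k)$ of multidegree $p(\eps_1-\eps_{n-1})$. The cocycle $\omega_n$ from \eqref{eq:omega} restricts to
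\[
\bar\omega=x_{1n}\Bigl(-\sum_{1<j<n-1}x_{1j}x_{jn}\Bigr)^{p-1}\in K_p .
\]
On $K_p$, the operator $e^{(p)}$ replaces every $x_{jn}$ by $x_{j,n-1}$. Hence $e^{(p)}\bar\omega=\omega_{n-1}$, whose class in $H^{2p-1}(K_0)$ is non-zero by Lemma \ref{lem:omega}. In particular, $[\bar\omega]\ne0$.

By Proposition \ref{prop:obstruction}, it suffices to show that $[\bar\omega]$ is not the leading term of an invariant class. Suppose it is. After projecting, we get an invariant class $v_0+\dots+v_p$, with $v_l\in H^{2p-1}(K_l)$ and $v_p=[\bar\omega]$. The component of the invariance equation in $H^{2p-1}(K_0)$ reads
\begin{equation}
\label{eq:invariance}
t^p[\omega_{n-1}]+\sum_{l=1}^{p-1}\frac{t^l}{l!}\,e^lv_l=0\qquad\text{for all }t\in\sigma(\OO).
\end{equation}
If $n=p+2$, the left side is a non-zero polynomial of degree $p$ with at least $p^2$ roots, a contradiction.

Now let $n=p+3$. We claim that $H^*(K_1)=0$. Granting this, each $e^lv_l$ in \eqref{eq:invariance} vanishes, because $e^{l-1}v_l$ lies in $H^*(K_1)$. Setting $t=1$ gives $[\omega_{n-1}]=0$, again a contradiction.

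To prove the claim, observe that each monomial in $K_1$ has exactly one factor $x_{jn}$, with $1\le j\le p+1$. The differential of $x_{jn}$ involves only those $x_{ln}$ with $l>j$. Thus $K_1$ has a finite filtration whose quotients are, up to a shift, the summands of $C^*(\fu_{p+2};k)$ with scores
\[
s^{(j)}=s^\circ-\eps_j+\eps_{p+2},\qquad 1\le j\le p+1,
\]
where $s^\circ$ is given by \eqref{eq:s0}. The entries of $s^\circ$ agree mod $p$ with $\{0,\dots,p+1\}$. By Lemma \ref{lem:CO}, the cohomology of $s^{(j)}$ therefore vanishes unless $\{s^\circ_j-1,2\}\equiv\{s^\circ_j,1\}$ as multisets mod $p$, that is, unless $s^\circ_j\equiv2$. For $p$ odd, this leaves only $j=3$, and $s^{(3)}$ begins with $(p,1,1)$. For $p=2$, it leaves $s^{(1)}=(1,1,2,2)$ and $s^{(3)}=(2,1,1,2)$. Each of these scores has two equal adjacent entries, so its cohomology vanishes by Lemma \ref{lem:swap}(1). This proves the claim.
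\end{proof}

\begin{example}
For $U_5(\Z)$ and $p=2$, the key step can be checked directly. The degree $3$ part of $K_1$ has basis
\[
x_{14}x_{12}x_{25},\quad x_{14}x_{13}x_{35},\quad x_{15}x_{12}x_{24},\quad x_{15}x_{13}x_{34}.
\]
The cocycles are the multiples of the sum of these four monomials, which is $d(x_{14}x_{15})$. Hence $H^3(K_0\oplus K_1\oplus K_2)$ has as a basis the classes of
\[
\omega_4=x_{14}(x_{12}x_{24}+x_{13}x_{34})\quad\text{and}\quad
\bar\omega=x_{15}(x_{12}x_{25}+x_{13}x_{35}).
\]
The derivation $e$ acts as zero on this space, whereas the group element $1+E_{45}$ sends $[\bar\omega]$ to $[\bar\omega]+[\omega_4]$.
\end{example}

\subsection{Proof of Theorem \ref{thm:intro-O}}
\label{subsec:main-proof}
For $n=n_0+1$, part (2) is Proposition \ref{prop:failure}. For larger $n$, the upper left block is a filtered retract of $U_n(\OO)$, and part (2) follows from \eqref{eq:retract}.

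For part (1), we verify the hypotheses of Lemma \ref{lem:integral}. We already know that the spectral sequence collapses over $\Q$. Let $m$ be the rank of $\OO$. Over $\overline{\Q}$ and over $\overline{\F}_p$, the Lie ring $\fu_n(\OO)$ becomes a product of $m$ copies of $\fu_n$. If $n\le p+1$, its cohomology has total dimension $(n!)^m$ over both fields, by Lemma \ref{lem:scores}. Thus it has no $p$-torsion. Moreover, the spectral sequence collapses over $\F_p$, since the mod $p$ Betti numbers of $U_n(\OO)$ are at least the rational ones.

Finally, let $n=p+2$ with $p$ completely split, so that $\OO\otimes\Z_p\cong\Z_p^m$. The mod $p$ cohomology of a $\TT$-group agrees with the continuous cohomology of its pro-$p$ completion, by the usual induction along a central series. The groups $U_n(\OO)$ and $U_n(\Z)^m$ have the same pro-$p$ completion, and their Lie rings become isomorphic over $\Z_p$. By the K\"unneth formula, collapse over $\F_p$ follows from Proposition \ref{prop:collapse}, and the condition on torsion follows from Lemma \ref{lem:scores}(2). \qed

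\begin{remark}
The torsion at the threshold can be counted. By \cite[\S3]{LV}, the total integral homology of the summand of score $(1,2,\dots,p,1,p)$ is $\Z/p$. Lemmas \ref{lem:scores} and \ref{lem:swap}, together with \eqref{eq:duality}, then show that each exceptional score with pattern $(1,p,1,p)$ or $(p,1,p,1)$ contributes one copy of $\Z/p$. There are $2\,(p+2)!/4!$ such scores. Hence the $p$-torsion subgroup of $H^*(U_{p+2}(\Z);\Z)$ is $(\Z/p)^{(p+2)!/12}$.
\end{remark}

\section{The cohomology of free nilpotent groups}
\label{sect:free}

In this section we prove Theorem \ref{thm:intro-free}. We find an exterior algebra that splits off the relevant Lie algebra homology, and show that it has positive defect.

\subsection{Exterior powers of Jordan blocks}
Let $J_m=\F_p[t]/(t^m)$, graded by the degree in $t$, with $e$ and $g$ acting as multiplication by $t$ and $1+t$. On tensor products and exterior powers, $e$ acts as a derivation and $g$ acts diagonally. It is known that these two actions can have different Jordan types on exterior powers; see \cite{Kor} for exterior squares in characteristic $2$. We need such an example for each prime.

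\begin{lemma}
\label{lem:jordan}
There is an integer $1\le m<p^2$ such that $\delta(\Lambda^p(J_{p^2})\otimes J_m)>0$.
\end{lemma}

\begin{proof}
Set $W=\Lambda^p(J_{p^2})$. The dual of a Jordan block is a Jordan block of the same size. Hence the kernels of $e$ and $g-1$ on $W\otimes J_m=\Hom(J_m^\vee,W)$ are isomorphic to the kernels of $e^m$ and $(g-1)^m$ on $W$. Both of the latter operators vanish for $m=p^2$. Since defects are non-negative, it suffices to show that $e$ and $g-1$ have different Jordan types on $W$.

Under $g$, the space $J_{p^2}$ is the regular representation of the cyclic group of order $p^2$. Thus $W$ has a basis, permuted up to sign, indexed by the $p$-element subsets of that group. Every orbit of subsets has size $p$ or $p^2$. The stabilizer of a subset is a $p$-group, so it acts trivially on the corresponding line. Each orbit therefore spans a single Jordan block of $g$, and all these blocks have size divisible by $p$.

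On the other hand, $W$ is a direct sum of graded Jordan blocks for $e$. The Hilbert series of a block of size divisible by $p$ vanishes at a primitive $p$-th root of unity $\eta\in\mathbb{C}$. The value at $\eta$ of the Hilbert series of $W$ is the coefficient of $z^p$ in
\[
\prod_{i=0}^{p^2-1}(1+\eta^iz)=\bigl(1-(-z)^p\bigr)^p,
\]
which is $\pm p\ne0$. Hence $e$ has a block whose size is not divisible by $p$.
\end{proof}

\subsection{Eliminating a generator}
We use two classical facts; see \cite[Ch.~II, \S\S2.9 and 5.4]{Bo}. By the Magnus--Witt theorem, the lower central series of $F_{r,c}$ is a weight filtration with graded Lie ring $L_{r,c}$. By Lazard's elimination theorem, the ideal generated by $Y$ in the free Lie ring on a disjoint union $X\sqcup Y$ is free on the elements $\ad(x_1)\cdots\ad(x_l)y$, with $l\ge0$, $x_i\in X$, and $y\in Y$.

Let $G=F_{3,c}$, with generators $x,y,z$. Then $G=N\rtimes\langle x\rangle$, where $N$ is the normal closure of $y$ and $z$. Set $y_0=y$ and $y_{i+1}=xy_ix^{-1}y_i^{-1}$, and define $z_i$ in the same way. These elements generate $N$.

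Likewise, $L_{3,c}=\fn\rtimes\Z x$, where $\fn$ is the ideal generated by $y$ and $z$. In $\fn$, write $y_i=(\ad x)^iy$ and $z_i=(\ad x)^iz$, and give these elements {\em length}\/ $i+1$ and level $i$. By elimination, $\fn$ is the free Lie ring on the $y_i$ and $z_i$, modulo all brackets of total length greater than $c$.

The corresponding group commutators are trivial in $G$. We thus obtain a surjection $\fn\to\gr N$, where $N$ is filtered by its own lower central series. The source is free abelian, and both sides have rank one less than the Hirsch length of $G$. So the map is an isomorphism, and the lower central series of $N$ is a weight filtration. Conjugation by $x$ induces the automorphism $g$ of $\fn$ given by
\[
y_i\mapsto y_i+y_{i+1},\qquad z_i\mapsto z_i+z_{i+1}.
\]
It has the form \eqref{eq:level}, with $e=\ad x$. We are again in the situation of Section \ref{subsec:split}, now with $\fg=L_{3,c}$.

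\subsection{Proof of Theorem \ref{thm:intro-free}}
Since $F_{3,c}$ is a filtered retract of $F_{r,c}$, inequality \eqref{eq:retract} reduces us to the case $r=3$. By Corollary \ref{cor:defect}, it suffices to find a direct summand of $H_*(\fn;\F_p)$ with positive defect. From now on, we reduce $\fn$ mod $p$.

Set $a=c+1-p^2$. The hypothesis on $c$ gives $2a\ge c$ and $a\ge3$. Define one more grading $\phi$ on $\fn$ by
\[
\phi(y_i)=1,\qquad \phi(z_i)=1-a.
\]
It is preserved by $e$ and $g$. Let $\fn_+$ and $\fn_0$ be the parts on which $\phi$ is positive and zero, respectively. A bracket in $\fn_0$ has $j$ letters of type $z$ and $j(a-1)$ letters of type $y$, for some $j\ge1$. Since $3a>c$, we have $\fn_0=Q\oplus Q'$, where $Q$ and $Q'$ correspond to $j=1$ and $j=2$. Since $2a\ge c$, the space $Q'$ is central and concentrated in level $0$.

By elimination once more, $Q$ has as a basis the elements
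\[
\ad(y_{i_1})\cdots\ad(y_{i_{a-1}})z_{i_a},\qquad i_1+\dots+i_a\le c-a=p^2-1.
\]
Sending such an element to $t_1^{i_1}\cdots t_a^{i_a}$ gives an identification
\begin{equation}
\label{eq:Q}
Q=\F_p[t_1,\dots,t_a]/(t_1,\dots,t_a)^{p^2},\qquad e=\sum_it_i,\qquad g=\prod_i(1+t_i).
\end{equation}
The level $0$ part of $Q$ is one-dimensional, so $[Q,Q]$ lies in positive level. It also lies in $Q'$, and hence is zero. Thus $\fn_0$ is abelian.

The chain complex $\Lambda^*\fn$ splits according to $\phi$. The summand on which $\phi$ is largest is
\[
\Lambda^{\mathrm{top}}(\fn_+)\otimes\Lambda^*(\fn_0).
\]
Its differential vanishes. To see this, write its elements in terms of a homogeneous basis. Two factors from $\fn_0$ have zero bracket. Any other bracket of two factors lies in $\fn_+$ and has greater length than either of them, so it is a linear combination of the remaining factors. On the line $\Lambda^{\mathrm{top}}(\fn_+)$ we have $g=1$ and $e=0$. It follows that $\Lambda^*Q$, with its level shifted, is a direct summand of $H_*(\fn;\F_p)$, compatibly with the level and with $g$.

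The number $\delta(\Lambda^*Q)$ depends only on the Jordan types of $e$ and of $g$ on $Q$. By \eqref{eq:Q}, both $e$ and $g-1$ are images of $t_1$ under algebra automorphisms of $Q$. Hence both have the Jordan type of multiplication by $t_1$. Since $a\ge2$, the block sizes $m_1,m_2,\dots$ of this operator include every integer from $1$ to $p^2$. With $m$ as in Lemma \ref{lem:jordan}, the module $\Lambda^p(J_{p^2})\otimes J_m$ is therefore a direct summand of $\Lambda^*(\bigoplus_iJ_{m_i})$. We conclude that
\[
\delta(\Lambda^*Q)=\delta\Bigl(\Lambda^*\Bigl(\bigoplus_iJ_{m_i}\Bigr)\Bigr)\ge\delta\bigl(\Lambda^p(J_{p^2})\otimes J_m\bigr)>0 .
\]
This proves the inequality of Betti numbers. The integral statement follows by taking $p=2$ and applying the universal coefficient theorem. \qed

\end{document}
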